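\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Absence of Stable Motion in the Absolute Instability Phase of Disordered Non-Relaxational Dynamics}
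\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the non-relaxational spherical $p$-spin dynamics of Cugliandolo, Kurchan, Le Doussal and Peliti. By work of Fyodorov, Garcia and Kivimae, its stable equilibria disappear when the reciprocity parameter $\tau$ falls below an explicit value $\tau_c(p)$. This leaves open whether stable cycles, tori or other low-dimensional attractors take their place.

We show for every $p\ge3$ that $\tau_c(p)$ is the exact threshold for exponentially stable motion of any kind. Below it, with high probability, no trajectory contracts all but $o(N)$ directions at a rate independent of the dimension $N$. In particular, an invariant manifold which attracts at such a rate has dimension proportional to $N$. Above it, such trajectories exist. The threshold comes from a sharp matrix inequality, which compares the complexity of an arbitrary stable path with that of a stable equilibrium.
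\end{abstract}

\section{Introduction}

Large systems with disordered, non-reciprocal interactions are commonly modeled by an autonomous equation
\[\frac{dx_t}{dt}=F(x_t),\]
with $F$ a random vector field in high dimension. The question put to such models since May \cite{may} is whether they admit stable behavior. May considered a single equilibrium. Fyodorov and Khoruzhenko \cite{FK}, and then Ben Arous, Fyodorov and Khoruzhenko \cite{BFK}, counted all equilibria of a nonlinear model on average. They found a phase of \emph{relative instability}, with exponentially many stable equilibria, and a phase of \emph{absolute instability}, with none. For the non-relaxational spherical $p$-spin model of \cite{CKLP}, the averages were computed by Fyodorov \cite{F} and Garcia \cite{G}, and Kivimae \cite{K} proved that the transition occurs in typical samples.

These results concern equilibria only, and a flow which is not a gradient need not settle at an equilibrium. As is pointed out in \cite{BFK}, the absence of stable equilibria does not exclude stable periodic orbits. It is thus unclear whether the transition says anything about the dynamics. The problem of relating equilibria to dynamics is raised again in \cite{FPRU,LLR}.

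Dynamical mean-field theory predicts chaos in models of this type \cite{SCS,FPRU,FU,Clark}, and its equations have been derived rigorously in several cases \cite{BDG,AB}. It follows a typical initial condition for a bounded time, so it cannot rule out attractors with small basins. Indeed, in the numerical solutions of \cite{FPRU} the mean-field dynamics does not converge to the stable equilibria that are present. Cycles have been counted for networks of binary neurons, by non-rigorous methods \cite{Hwang}, and for planar random vector fields \cite{Lundberg}. We know of no result which locates the threshold for stable non-stationary motion in a high-dimensional random flow. Here we locate it for the model of \cite{CKLP}, treating all trajectories at once.

To define the model, fix $p\ge3$, set $q=p-1$ and $\Phi(r)=pr^{q}$, and fix $\tau\in[-1/q,1)$. On $\R^N$ we write $\ip xy=N^{-1}\sum_ix_iy_i$ and $|x|=\ip xx^{1/2}$, and we let $S_N=\{|x|=1\}$. Let $f:\R^N\to\R^N$ be the centered Gaussian homogeneous polynomial map with
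\begin{equation}\label{eq:model}
\E[f_i(x)f_j(y)]=\delta_{ij}\Phi(\ip xy)+\tau\frac{y_ix_j}{N}\Phi'(\ip xy).
\end{equation}
The value $\tau=1$ would make $f$ the gradient of the $p$-spin Hamiltonian. The vector field on $S_N$ is
\[F(x)=f(x)-\lambda(x)x,\qquad \lambda(x)=\ip x{f(x)},\]
and we denote its flow by $\phi_t$. The threshold is
\[\tau_c=\tau_c(p)=\frac{(p-2)-\log(p-1)}{(p-1)\log(p-1)-(p-2)}.\]
Let $\mathcal N_N(u)$ be the number of equilibria with $\lambda>u$, and let $E_\infty=(1+\tau)\sqrt{pq}$. The following is known.

\begin{theorem}[\cite{F,G,K}]\label{thm:known}
If $-1/q<\tau<\tau_c$, the expected number of stable equilibria is exponentially small. If $\tau_c<\tau<1$, there is $u>E_\infty$ such that $\E[\mathcal N_N(u)]$ is exponentially large and
\begin{equation}\label{eq:second}
\E[\mathcal N_N(u)^2]=e^{o(N)}\E[\mathcal N_N(u)]^2.
\end{equation}
If in addition $p>9$, there are exponentially many stable equilibria with probability tending to one.
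\end{theorem}

We measure the stability of a general trajectory by its finite-time Lyapunov exponents. Let $s_1\ge s_2\ge\dots$ denote singular values, and for $\ell>0$ and $\theta\in(0,1)$ put
\[\chi_{\theta,\ell}(x)=\ell^{-1}\log s_{\lceil\theta N\rceil}\big(d\phi_\ell(x)\big).\]
Thus about $\theta N$ directions at $x$ grow at rate at least $\chi_{\theta,\ell}(x)$ over the time $\ell$. This quantity ignores the neutral direction along the flow, and likewise any $o(N)$ neutral or unstable directions. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\ge3$.
\begin{enumerate}
\item[(i)] Assume $\tau<\tau_c$. For every $\ell,\eta>0$ there are $\theta,c,L_0>0$ such that for large $N$, with probability at least $1-e^{-cN}$,
\[\frac1L\int_0^L\chi_{\theta,\ell}(\phi_t(x))\,dt\ge-\eta\qquad\text{for all }x\in S_N\text{ and all }L\ge L_0.\]
\item[(ii)] Assume $\tau>\tau_c$. There are $\ell,\eta>0$ such that for every $\theta\in(0,1)$ and $L>0$, with probability tending to one, some $x\in S_N$ has $\chi_{\theta,\ell}(\phi_t(x))\le-\eta$ for all $t\in[0,L]$.
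\end{enumerate}
\end{theorem}

In (i) the starting point may depend on the disorder, and $L$ may be arbitrarily large at fixed $N$. In particular, $\int\chi_{\theta,\ell}\,d\mu\ge-\eta$ for every invariant probability measure $\mu$ of the flow. We also obtain a geometric statement. Call a nonempty compact invariant $C^1$ submanifold $\mathcal M$ \emph{$(A,\gamma)$-attracting} if
\[\dist(\phi_t(y),\mathcal M)\le Ae^{-\gamma t}\dist(y,\mathcal M)\]
for all $t\ge0$ and all $y$ in some neighborhood of $\mathcal M$, however small.

\begin{corollary}\label{cor:manifold}
Assume $p\ge3$ and $\tau<\tau_c$. For all $A,\gamma>0$ there are $\theta,c>0$ such that for large $N$, with probability at least $1-e^{-cN}$, every $(A,\gamma)$-attracting manifold has dimension at least $\theta N$.
\end{corollary}

This covers limit cycles of all periods simultaneously, as well as invariant tori and low-dimensional manifolds carrying chaotic motion. For cycles of bounded period and even $p$ we can also exclude marginal stability.

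\begin{theorem}\label{thm:cycles}
Assume $p\ge4$ is even and $0\le\tau<\tau_c$. For every $T>0$ there is $\gamma>0$ with the following property. For each $t\ge0$, outside an event of exponentially small probability, every $x$ such that $\phi_{T'}(x)=x$ for some $T'\in(0,T]$ satisfies
\[N^{-1/2}\|d\phi_t(x)\|_F\ge\gamma e^{\gamma t}.\]
\end{theorem}

There are two things which we do not prove. First, for general trajectories Theorem \ref{thm:main} gives nonnegative exponents. We expect them to be strictly positive, but have shown this only in the setting of Theorem \ref{thm:cycles}. Second, expansion is always measured over windows whose length is arbitrary but independent of $N$. We make no claim about contraction which appears only after a time diverging with $N$, and hence none about Floquet multipliers or asymptotic Lyapunov exponents at fixed $N$.

\subsection{Methods}

We use a first moment argument on the space of discretized paths. A contracting trajectory which nearly closes up is surrounded by a large volume of approximate closed trajectories, and we show that the expected volume of these is smaller. Huang and Sellke \cite{HS} use a related passage from one approximate critical point to a first moment bound.

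The expected volume depends on the whole matrix of overlaps along the path. Stability is expressed through a second matrix, the covariance of a small perturbation, and in general the two do not commute. Each supplies an upper bound for the part of the covariance in (\ref{eq:model}) that carries the factor $\tau$, and neither bound suffices alone. We interpolate between them using the function
\begin{equation}\label{eq:rho}
\varrho(y)=\frac{(1-y)^2}{y-1-\log y}-y,\qquad\varrho(1)=1.
\end{equation}
This function is operator monotone and satisfies $\varrho(1/q)=\tau_c$, which is why no constant is lost. The interpolation is in the spirit of Donoghue \cite{Don} and rests on an inequality of Hansen \cite{Han}. To compare non-commuting matrices we use their relative modular operator, as in quantum information theory \cite{Petz,NS}.

In the limit $N\to\infty$ a trajectory need not return near any earlier position. Our first moment bound is therefore stated as an inequality between numbers of eigenvalues. For a contracting trajectory which does not return, we apply it on many distant time windows and iterate.

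The random matrix input is concentration at speed $N^2$ \cite{GZ}, which is strong enough to hold at all points simultaneously, as in \cite{Sub}. The equations (\ref{eq:dyson}) below are a linear case of the mean-field equations of \cite{CS,CKLP}.

\subsection{Structure}

Section \ref{sec:outline} states the intermediate results and deduces the theorems above from them. Section \ref{sec:matrix} proves the matrix inequality and Section \ref{sec:first} the first moment bound. In Section \ref{sec:dyn} we apply this bound to trajectories. Section \ref{sec:rmt} contains the facts we need about random matrices, and Appendix \ref{app:rho} those about $\varrho$.

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\circ$ for the entrywise product, and $\preceq$ for the positive semi-definite order. By Schur's product theorem, $K\circ Y$ is increasing in $Y$ when $K\succeq0$. For symmetric $M$, let $n_+(M)$ be the number of its positive eigenvalues. This is monotone and subadditive, and it does not increase on passing to a principal submatrix. The letters $A$ and $c$ denote positive constants, independent of $N$, which may change from line to line.

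\section{Outline of the Proofs for Theorems \ref{thm:main} and \ref{thm:cycles}}\label{sec:outline}

We first attach to each trajectory an object which does not refer to $N$. Let $\cG_N$ be the event that for all $|x|,|y|\le3$,
\[|f(x)|\le A,\qquad\|df(x)\|\le A,\qquad\|df(x)-df(y)\|\le A|x-y|,\]
where $A$ is the constant of Lemma \ref{lem:free} below. A \emph{profile} is a pair $\omega=(C,\lambda)$, where $\lambda:\R\to\R$ and $C(t,s)=\ip{X_t}{X_s}$ for a path of unit vectors $X_t$ in a separable real Hilbert space $\mathcal H$. Let $\Omega$ be the set of profiles for which $\sup|\lambda|$ and the Lipschitz constants of $\lambda$ and $X$ are at most $A_0$. It is compact for locally uniform convergence, and the time shifts $\vartheta_t$ act on it continuously. We fix $A_0$ so large that, on $\cG_N$, each $x\in S_N$ defines a profile $\omega(x)\in\Omega$ by
\[C(t,s)=\ip{\phi_t(x)}{\phi_s(x)},\qquad\lambda_t=\lambda(\phi_t(x)).\]

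Given $\omega$, take two free semicircular families $(a_t)$ and $(a'_t)$ with covariance $K(t,s)=\Phi'(C(t,s))$, in a von Neumann algebra with faithful normal tracial state $\tr$, and put
\[g_t=\sqrt{\tfrac{1+\tau}2}\,a_t+i\sqrt{\tfrac{1-\tau}2}\,a'_t.\]
This elliptic family is bounded and Lipschitz in norm. It obeys the \emph{Wick rule}: the trace of a word in the $g_t$ and $g_t^*$ is a sum over non-crossing pairings of its letters. A pair with times $t,s$ has weight $K(t,s)$ if exactly one of its letters is starred, and weight $\tau K(t,s)$ otherwise. Let $U(t,s)=U_\omega(t,s)$ solve
\[\partial_tU(t,s)=(g_t-\lambda_t)U(t,s),\qquad U(s,s)=1.\]
The norms $\|U\|_{2k}=(\tr(U^*U)^k)^{1/2k}$ increase to $\|U\|$. By the Dyson series for $U$ and the Wick rule, they are continuous in $(\omega,t,s)$.

\begin{lemma}\label{lem:free}
For $A$ large enough, $\P(\cG_N)\ge1-e^{-N}$. Fix a $*$-polynomial $Q$ in $n$ variables, an integer $k\ge1$, and $\ell,\eta>0$. Then on $\cG_N$, outside an event of probability at most $e^{-cN^2}$, we have for large $N$, all $x\in S_N$ and all $t_1,\dots,t_n$ that
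\begin{gather*}
\big|N^{-1}\Tr Q\big(df(\phi_{t_1}(x)),\dots,df(\phi_{t_n}(x))\big)-\tr Q(g_{t_1},\dots,g_{t_n})\big|\le\eta,\\
\Big|N^{-1}\sum_is_i(d\phi_\ell(x))^{2k}-\|U(\ell,0)\|_{2k}^{2k}\Big|\le\eta,
\end{gather*}
where $g$ and $U$ are those of the profile $\omega(x)$.
\end{lemma}

Call a profile \emph{excluded} if it has a neighborhood $\mathcal V$ with
\[\limsup_{N\to\infty}N^{-1}\log\P\big(\cG_N\text{ holds and }\omega(x)\in\mathcal V\text{ for some }x\big)<0,\]
and let $\Omega_*$ be the set of profiles which are not excluded. It is compact and shift-invariant. By compactness of $\Omega$:
\begin{equation}\label{eq:cover}
\text{an open set containing $\Omega_*$ contains every $\omega(x)$ with probability at least $1-e^{-cN}$.}
\end{equation}

Our task is to find constraints on $\Omega_*$. The first moment will be governed by the following function of real $m$-by-$m$ matrices, in which the supremum is over all real $m$-by-$m$ matrices $W$:
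\begin{multline}\label{eq:F}
\cF(B,C,\Xi,K)=\tfrac12\big(m+\log\det C-\log\det\Xi\big)\\
-\sup_W\Big\{\Tr(WB)-\tfrac12\Tr(C^{-1}W\Xi W^T)-\tfrac\tau2\Tr\big(W(K\circ W)\big)\Big\}.
\end{multline}
The threshold enters only through the next result, proven in Section \ref{sec:matrix}.

\begin{theorem}\label{thm:matrix}
Let $K\succeq0$, let $C,\Xi,D\succ0$, and let $\rho\ge1$ satisfy $\rho|\tau|\le\tau_c$. Assume that
\begin{equation}\label{eq:hyp}
R(B-\tau K\circ R)=I,\qquad R(K\circ D)R^T\preceq\rho D,\qquad K\circ C\preceq q\,\Xi.
\end{equation}
Let $(\alpha_i,u_i)$ and $(\beta_j,v_j)$ be the eigenvalues and orthonormal eigenvectors of $D^{-1/2}CD^{-1/2}$ and $D^{-1/2}R\Xi R^TD^{-1/2}$ respectively. Then
\begin{multline}\label{eq:matrix}
\cF(B,C,\Xi,K)-\log|\det R|+\tfrac\tau2\Tr\big(R(K\circ R)\big)\\
\le-\frac18\Big(1-\frac{\rho|\tau|}{\tau_c}\Big)\sum_{i,j}(u_i^Tv_j)^2\Big(1-\frac{\beta_j}{\alpha_i}\Big)_+^2.
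\end{multline}
\end{theorem}

A marginally stable equilibrium corresponds to $m=1$, $C=D=1$, $\Xi=p$, $K=pq$ and $R=K^{-1/2}$. The left side of (\ref{eq:matrix}) is then $\frac12\log q-\frac{(p-2)(1+\tau)}{2(1+q\tau)}$. This is the complexity of stable equilibria found in \cite{G}, and it is positive for $\tau>\tau_c$.

To state the resulting constraint, fix a profile, times $t_k=t_0+kh$ for $0\le k\le n$, a matrix $S=\diag(S_0,\dots,S_n)\succ0$ and a vector $b\in\R^{n+1}$. For a matrix $Y$ indexed by $\{0,\dots,n\}$, let $\Phi[Y]$ and $\Phi'[Y]$ be obtained by applying $\Phi$ and $\Phi'$ entrywise and then replacing the last row and column by zero. Since $\Phi[Q+Y]-\Phi[Q]=\int_0^1\Phi'[Q+sY]\circ Y\,ds$, Schur's theorem gives
\begin{equation}\label{eq:convex}
\Phi[Q+Y]\preceq\Phi[Q]+\Phi'[Q+Y]\circ Y\qquad\text{for }Q,Y\succeq0.
\end{equation}
The Euler approximation of $U(t_k,t_l)$ is
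\[U_{k,l}=\big(1+h(g_{t_{k-1}}-\lambda_{t_{k-1}})\big)\cdots\big(1+h(g_{t_l}-\lambda_{t_l})\big),\qquad U_{k,k}=1.\]
Put $\cU_{kl}=hU_{k,l+1}$ for $l<k$, $\cU_{kn}=U_{k,0}$, and $\cU_{kl}=0$ otherwise. We define the matrices
\[C_{kl}=C(t_k,t_l),\qquad K=\Phi'[C],\qquad D_{kl}=\sum_{j=0}^nS_j\tr(\cU_{kj}\cU_{lj}^*),\qquad P=S+K\circ D.\]
Thus $D$ is the covariance of the linearized dynamics, started from noise of variance $S_n$ and forced by noise of variance $S_k$ at step $k$. Finally let
\begin{gather*}
\epsilon=\max_kD_{kk}+\Big(\frac{b^TDb}{S_n}\Big)^{1/2}+\sum_{k<n}\frac{D_{kk}^2+h^2}{S_k},\\
\delta=S_n^{-1/2}\Big|X_{t_0}-\sum_kb_kX_{t_k}\Big|.
\end{gather*}
When $b$ is the last basis vector $e_n$, a small $\epsilon$ means that the perturbation stays in the linear regime and decays, while $\delta$ measures how far the path is from closing up.

\begin{proposition}\label{prop:inertia}
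Assume $\tau<\tau_c$. There are $c_1,A_1>0$, depending only on $(p,\tau)$, such that if $\omega\in\Omega_*$, $\kappa\in(0,1]$, $a\ge1$ and $\epsilon\le c_1\kappa$, then
\[n_+\big(C-(1+\kappa)aD\big)\le n_+\big(\Phi[C]-aP\big)+A_1\kappa^{-2}(\epsilon+\delta+\delta^2).\]
\end{proposition}

This is proven in Section \ref{sec:first}. It implies that a contracting path cannot close up.

\begin{corollary}\label{cor:closed}
Assume $\tau<\tau_c$. There is $c_0=c_0(p,\tau)>0$ such that $\epsilon+\delta\ge c_0$ for every $\omega\in\Omega_*$ and every choice of $t_0,h,n,S,b$.
\end{corollary}

\begin{proof}
We may assume $\epsilon\le\min(c_1/2,1/q)$. Let $\alpha$ be the least number with $C\preceq\alpha D$, so that $\alpha\ge1/D_{00}\ge q$. We have $\Phi[C]=q^{-1}K\circ C\preceq(\alpha/q)P$. Apply Proposition \ref{prop:inertia} with $a=\alpha/q$ and $\kappa=1/2$. As $(1+\kappa)a<\alpha$, it gives $1\le4A_1(\epsilon+\delta+\delta^2)$.
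\end{proof}

In Section \ref{sec:dyn} we derive the following two statements from these.

\begin{proposition}\label{prop:measure}
Assume $\tau<\tau_c$. Then $\int\log\|U_\omega(\ell,0)\|\,\mu(d\omega)\ge0$ for every $\ell>0$ and every shift-invariant probability measure $\mu$ on $\Omega_*$.
\end{proposition}

\begin{proposition}\label{prop:periodic}
Assume $p$ is even and $0\le\tau<\tau_c$. Every profile satisfies
\begin{equation}\label{eq:super}
\|U(t,s)\|_2\ge\|U(t,r)\|_2\|U(r,s)\|_2\qquad\text{for }s\le r\le t.
\end{equation}
If $\omega\in\Omega_*$ and $(X,\lambda)$ is $T$-periodic, then $\|U(mT,0)\|_2>1$ for some integer $m\ge1$.
\end{proposition}

We need one further fact, proven in Section \ref{sec:rmt}.

\begin{lemma}\label{lem:spectrum}
If $0\le\tau<1$, the spectrum of $g_0$ lies in $\{\operatorname{Re}z\le E_\infty\}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
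(i) Let $\Lambda_k(\omega)=\ell^{-1}\log\|U_\omega(\ell,0)\|_{2k}$. The invariant probability measures on $\Omega_*$ form a compact set. By Proposition \ref{prop:measure} and monotone convergence, it is covered by the increasing open sets $\{\mu:\int\Lambda_k\,d\mu>-\eta/3\}$, and hence by one of them. Fix this $k$. There is $L_1$ such that
\[\frac1{L_1}\int_0^{L_1}\Lambda_k(\vartheta_t\omega)\,dt>-\frac\eta3\]
for all $\omega\in\Omega_*$, since otherwise a limit of empirical measures would be an invariant measure with $\int\Lambda_k\,d\mu\le-\eta/3$. This condition is open, so by (\ref{eq:cover}) it holds for every $\omega(x)$ with probability at least $1-e^{-cN}$.

On $\cG_N$ the singular values $s_i$ of $d\phi_\ell(x)$ lie in $[e^{-A\ell},e^{A\ell}]$, so
\[N^{-1}\sum_is_i^{2k}\le s_{\lceil\theta N\rceil}^{2k}+\theta e^{2kA\ell}.\]
As $\Lambda_k$ is bounded, Lemma \ref{lem:free} shows that for small $\theta$ we have $\chi_{\theta,\ell}(x)\ge\Lambda_k(\omega(x))-\eta/3$ for all $x$. We conclude by cutting $[0,L]$ into intervals of length $L_1$ and a remainder, on which $\chi_{\theta,\ell}\ge-A$.

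(ii) Take $u$ from Theorem \ref{thm:known}. By (\ref{eq:second}) and the Cauchy--Schwarz inequality, $\P(\mathcal N_N(u)\ge1)\ge e^{-o(N)}$. Write $f$ as a linear function of a standard Gaussian vector. By Gaussian isoperimetry, with probability tending to one this vector is within Euclidean distance $o(\sqrt N)$ of the event $\{\mathcal N_N(u)\ge1\}$. The covariance matrix of $f(x)$ has bounded norm, so such a displacement changes $f(x)$ by $o(1)$ in the norm $|\cdot|$, uniformly on $S_N$. Hence there is $x$ with $|F(x)|=o(1)$ and $\lambda(x)\ge u-o(1)$.

By Gr\"onwall's inequality, for $t\in[0,L]$ the profile $\omega(\phi_t(x))$ is within $o(1)$ of a profile with $C\equiv1$ and constant $\lambda\ge u$. For such profiles $\|U(\ell,0)\|\le\|e^{\ell(g_0-u)}\|$, which is at most $e^{-2}$ for large $\ell$ by Lemma \ref{lem:spectrum}. Lemma \ref{lem:free} now gives $\theta s_{\lceil\theta N\rceil}^{2k}\le e^{-4k}+o(1)$ at each point $\phi_t(x)$. Taking $k$ large proves the claim with $\eta=1/\ell$.
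\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifold}]
Choose $\ell$ with $Ae^{-\gamma\ell}\le e^{-\gamma\ell/2}$, and take $\theta$ from Theorem \ref{thm:main}(i) with $\eta=\gamma/4$. Let $x\in\mathcal M$, and let $y\to x$ along a tangent vector $v$ of $S_N$. We find that the component of $d\phi_\ell(x)v$ normal to $\mathcal M$ has norm at most $e^{-\gamma\ell/2}|v|$. Therefore $s_{\dim\mathcal M+1}(d\phi_\ell(x))\le e^{-\gamma\ell/2}$. If $\dim\mathcal M<\theta N$, then $\chi_{\theta,\ell}\le-\gamma/2$ on $\mathcal M$, which contradicts Theorem \ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Replacing $T'$ by a multiple, we may assume $T'\in[T/2,T]$. The pairs $(\omega,T')\in\Omega_*\times[T/2,T]$ with $\omega$ of period $T'$ form a compact set. By Proposition \ref{prop:periodic} and continuity, there are $m_0$ and $\beta>1$ such that each of them has $\|U(mT',0)\|_2\ge\beta$ for some $m\le m_0$. By (\ref{eq:super}) there is then $\gamma>0$ such that all of them satisfy $\|U(t,0)\|_2\ge3\gamma e^{\gamma t}$ for all $t\ge0$. For fixed $t$, the profiles with a period in $[T/2,T]$ and $\|U(t,0)\|_2\le2\gamma e^{\gamma t}$ thus form a closed set disjoint from $\Omega_*$. We conclude by (\ref{eq:cover}) and Lemma \ref{lem:free}.
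\end{proof}

\section{Proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

We use the following properties of the function (\ref{eq:rho}), which are checked in Appendix \ref{app:rho}.

\begin{lemma}\label{lem:rho}
The function $\varrho$ is positive and operator monotone on $(0,\infty)$. It satisfies $\varrho(1/q)=\tau_c$, and $y<\varrho(y)<1$ for $0<y<1$. For all $a>0$,
\begin{equation}\label{eq:product}
\varrho(a/q)\,\varrho(1/(aq))\ge\tau_c^2.
\end{equation}
\end{lemma}

In particular $1/q<\tau_c<1$, so the assumption $\tau<\tau_c$ implies $|\tau|<\tau_c$. The next lemma is the interpolation step.

\begin{lemma}\label{lem:interp}
Let $\mathsf T$ and $\Delta\succ0$ be symmetric operators on a finite-dimensional real Hilbert space. Suppose that for all $M,M'$,
\[|(M,\mathsf TM')|\le\min\big(\|M\|\|M'\|,\;q\|\Delta^{1/2}M\|\|\Delta^{1/2}M'\|\big).\]
Then $\tau_c|(M,\mathsf TM)|\le(M,\varrho(\Delta)M)$ for all $M$.
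\end{lemma}

\begin{proof}
Hansen's inequality \cite{Han} states that $V^*H(Y)V\preceq H(V^*YV)$ if $Y\succeq0$, $\|V\|\le1$, and $H\ge0$ is operator monotone on $[0,\infty)$. Take $H(a)=\varrho(a/q)/\tau_c$, extended by $H(0)=0$, and let $\mathsf A=q\Delta$. The hypothesis says that $\|\mathsf T\|\le1$ and $\mathsf T\mathsf A^{-1}\mathsf T\preceq\mathsf A$. Hence
\[\mathsf TH(\mathsf A^{-1})\mathsf T\preceq H(\mathsf T\mathsf A^{-1}\mathsf T)\preceq H(\mathsf A).\]
By (\ref{eq:product}) we also have $H(\mathsf A^{-1})^{-1}\preceq H(\mathsf A)$. Therefore
\[|(M,\mathsf TM)|\le\|H(\mathsf A^{-1})^{-1/2}M\|\,\|H(\mathsf A^{-1})^{1/2}\mathsf TM\|\le(M,H(\mathsf A)M).\qedhere\]
\end{proof}

We will apply this on the space of $m$-by-$m$ matrices, with the inner product
\[(M,M')_D=\Tr(D^{-1}MDM'^T),\qquad\|M\|_D=\|D^{-1/2}MD^{1/2}\|_F.\]
This norm is submultiplicative, and it is its own dual under the pairing $\Tr(MM')$. Given $R$ and $K\succeq0$, define
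\[\cT(M)=R\big(K\circ(MR)\big),\qquad\cK(G)=R(K\circ G)R^T.\]
Write $K=\sum_ak_ak_a^T$ and $L_a=R\diag(k_a)$. Then $\cT(M)=\sum_aL_aML_a$ and $\cK(G)=\sum_aL_aGL_a^T$. It follows that the form $T(M,M')=\Tr(M\cT(M'))$ is symmetric. For any $G\succ0$ we have $|\Tr(ML_aM'L_a)|\le\|ML_a\|_G\|M'L_a\|_G$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
T(M,M')^2\le\Tr\big(G^{-1}M\cK(G)M^T\big)\Tr\big(G^{-1}M'\cK(G)M'^T\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Let $\Xi_R=R\Xi R^T$, and define the operator $\Delta M=DC^{-1}M\Xi_RD^{-1}$, so that
\[(\Delta M,M')_D=\Tr(C^{-1}M\Xi_RM'^T).\]
The matrices $D^{1/2}u_iv_j^TD^{-1/2}$ form an orthonormal eigenbasis of $\Delta$, with eigenvalues $\beta_j/\alpha_i$. The spectral measure of $\Delta$ at the vector $I$ is therefore
\[\nu=\sum_{i,j}(u_i^Tv_j)^2\delta_{\beta_j/\alpha_i}.\]
The weights $(u_i^Tv_j)^2$ form a doubly stochastic matrix. Hence $\nu$ has mass $m$, and $\int\log y\,d\nu=\log\det\Xi_R-\log\det C$.

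In (\ref{eq:F}) substitute $W=(I+M)R$. By (\ref{eq:hyp}) we have $RB=I+\tau\cT(I)$, so
\[\Tr(WB)-\tfrac\tau2\Tr(W(K\circ W))=m+\Tr M+\tfrac\tau2T(I,I)-\tfrac\tau2T(M,M).\]
Note that $T(I,I)=\Tr(R(K\circ R))$ and $\Tr M=(M,I)_D$. If $\Sigma$ denotes the left side of (\ref{eq:matrix}), we obtain
\begin{equation}\label{eq:Sigma}
2\Sigma=-\int(1+\log y)\,d\nu+\inf_M\Big\{\big(I+M,\Delta(I+M)\big)_D-2(M,I)_D+\tau T(M,M)\Big\}.
\end{equation}

The remaining assumptions in (\ref{eq:hyp}) say that $\cK(D)\preceq\rho D$ and $\cK(C)\preceq q\Xi_R$. Using (\ref{eq:CS}) with $G=D$ and with $G=C$, we see that the form $T/\rho$ satisfies the hypothesis of Lemma \ref{lem:interp}. With $\vartheta=\rho|\tau|/\tau_c$, it follows that
\[\tau T(M,M)\le\vartheta\,(M,\varrho(\Delta)M)_D.\]
Now take $M=\psi(\Delta)I$ in (\ref{eq:Sigma}), where $\psi(y)=(1-y)/(y+\varrho(y))$. This gives
\[2\Sigma\le\int\Big(y-1-\log y-2(1-y)\psi+(y+\vartheta\varrho)\psi^2\Big)d\nu=-(1-\vartheta)\int\varrho\,\psi^2\,d\nu,\]
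because $y-1-\log y=(1-y)\psi=(y+\varrho)\psi^2$ by (\ref{eq:rho}). For $y\le1$ we have $y\le\varrho\le1$, and so $\varrho\psi^2\ge(1-y)^2/4$. This completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:inertia}}\label{sec:first}

In this section the constants $A$, $c$ and those implied by $O(\cdot)$ depend only on $(p,\tau)$. In particular, they do not depend on $n,h,S$ or $b$. We assume throughout that $\epsilon$ is small. Define matrices $B_0$ and $B$ by
\[(B_0\x)_k=\frac{\x_{k+1}-\x_k}h+\lambda_{t_k}\x_k\quad(k<n),\qquad(B_0\x)_n=\x_0,\qquad B=B_0-e_nb^T.\]
Then $\cU$ is the inverse of $B_0-\diag(g_{t_0},\dots,g_{t_{n-1}},0)$. Let $R_{kl}=\tr\cU_{kl}$.

\begin{lemma}\label{lem:dyson}
We have $|\det R|=h^n$, $\Tr(R(K\circ R))=0$, and
\begin{equation}\label{eq:dyson}
R(B_0-\tau K\circ R)=I,\qquad D=RPR^T.
\end{equation}
In particular $D\succeq RSR^T\succ0$.
\end{lemma}

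\begin{proof}
Moving the last column of $R$ to the front gives a triangular matrix with diagonal $(1,h,\dots,h)$. Also $R_{kl}R_{lk}=0$ for $k,l<n$. This proves the first two claims.

Deleting a letter $g_{t_l}$ from $\cU_{kj}$ in all possible ways leaves $\cU_{kl}$ on its left and $\cU_{lj}$ on its right. Sorting the pairings in the Wick rule by the partner of the first letter, we get for $k<n$
\begin{align*}
\tr(g_{t_k}\cU_{kj})&=\tau\sum_lK_{kl}R_{kl}R_{lj},\\
\sum_jS_j\tr(g_{t_k}\cU_{kj}\cU_{ij}^*)&=\sum_lK_{kl}(\tau R_{kl}D_{li}+D_{kl}R_{il}).
\end{align*}
Hence $B_0R=I+\tau(K\circ R)R$ and $B_0D=SR^T+\tau(K\circ R)D+(K\circ D)R^T$, which is (\ref{eq:dyson}).
\end{proof}

We now carry out the first moment argument. Put
\[C'=C+D,\qquad K'=\Phi'[C'],\qquad\Xi'=\Phi[C']+S.\]

\begin{lemma}\label{lem:volume}
If $\omega\in\Omega_*$, then $\cF(B,C',\Xi',K')\ge n\log h-A(\epsilon+\delta+\delta^2)$.
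\end{lemma}

\begin{proof}
For $\x=(\x_0,\dots,\x_n)\in(\R^N)^{n+1}$, let $C_\x=(\ip{\x_k}{\x_l})_{k,l}$ and $f[\x]=(f(\x_0),\dots,f(\x_{n-1}),0)$. Let $\zeta_k\sim\mathcal N(0,S_kI_N)$ be independent of each other and of $f$, and let $\varphi$ be the density of $\zeta$. For a small neighborhood $\mathcal O$ of $C'$, define
\[Z=\int_{C_\x\in\mathcal O}\varphi(B\x-f[\x])\,d\x.\]

\emph{Upper bound.} The expectation of the integrand is the density at $B\x$ of the Gaussian vector $f[\x]+\zeta$. Write $\Xi_\x=\Phi[C_\x]+S$. By (\ref{eq:model}), the covariance $\Gamma$ of this vector satisfies
\[N^{-1}\mathbf y^T\Gamma\mathbf y=\sum_{k,l}(\Xi_\x)_{kl}\ip{\mathbf y_k}{\mathbf y_l}+\tau\sum_{k,l}\Phi'[C_\x]_{kl}\ip{\mathbf y_k}{\x_l}\ip{\mathbf y_l}{\x_k}.\]
Thus $\Gamma$ differs from $\Xi_\x\otimes I_N$ by a matrix of rank at most $(n+1)^2$. Both are bounded and dominate $S\otimes I_N$, so $N^{-1}\log\det\Gamma=\log\det\Xi_\x+o(1)$. Next we use
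\[\tfrac12(B\x)^T\Gamma^{-1}(B\x)\ge\mathbf y^T(B\x)-\tfrac12\mathbf y^T\Gamma\mathbf y\]
with $\mathbf y=W^TC_\x^{-1}\x$. The right side is then $N$ times the expression in braces in (\ref{eq:F}), evaluated at $(B,C_\x,\Xi_\x,\Phi'[C_\x])$. Finally, comparison with the Gaussian density of covariance $C'\otimes I_N$ shows that $\{C_\x\in\mathcal O\}$ has volume at most $((2\pi e)^{n+1}\det C')^{N/2}e^{\eta N}$, where $\eta\to0$ as $\mathcal O$ shrinks. We fix $W$, shrink $\mathcal O$, and then optimize over $W$ to get
\begin{equation}\label{eq:upper}
\inf_{\mathcal O}\limsup_{N\to\infty}N^{-1}\log\E Z\le\cF(B,C',\Xi',K').
\end{equation}

\emph{Lower bound.} Fix $\mathcal O$. Suppose that $\cG_N$ holds and that some $\omega(x)$ lies in a small neighborhood $\mathcal V$ of $\omega$. Suppose also that the conclusion of Lemma \ref{lem:free} holds, with small tolerance, for the finitely many polynomials which define $D$. Let $x_k=\phi_{t_k}(x)$, and define $\xi$ by
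\[\xi_0=\zeta_n,\qquad\xi_{k+1}=\xi_k+h\big(df(x_k)-\lambda_{t_k}\big)\xi_k+h\zeta_k.\]
The map $\zeta\mapsto\xi$ is linear with determinant $\pm h^{nN}$, and its norm is bounded uniformly in $N$. With $\x_k=x_k+\xi_k$ we have $B\x-f[\x]=\zeta+r$, where
\begin{align*}
r_k&=\Big(\frac{x_{k+1}-x_k}h+\lambda_{t_k}x_k-f(x_k)\Big)-\big(f(x_k+\xi_k)-f(x_k)-df(x_k)\xi_k\big),\quad k<n,\\
r_n&=x_0-\sum_kb_kx_k-\sum_kb_k\xi_k.
\end{align*}
Changing variables, we find
\[Z=h^{nN}\,\E_\zeta\Big[I(C_\x\in\mathcal O)\exp\Big(-N\sum_{k=0}^n\frac{2\ip{\zeta_k}{r_k}+|r_k|^2}{2S_k}\Big)\Big].\]

The normalized inner products among the $x_k$, $\xi_k$ and $\zeta_k$ have variances tending to zero under $\P_\zeta$. So with $\P_\zeta$-probability at least $1/2$ the following hold, up to errors which become arbitrarily small when $N$ is large and $\mathcal V$ and the tolerance are small:
\begin{itemize}
\item $\ip{\xi_k}{\xi_l}=D_{kl}$ and $\ip{x_k}{\xi_l}=0$, so that $C_\x\in\mathcal O$;
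\item $|r_k|\le A(h+D_{kk})$ for $k<n$, by Taylor's theorem;
\item $\ip{\zeta_k}{r_k}=0$ for $k<n$, because $r_k$ is independent of $\zeta_k$;
\item $|\zeta_n|^2=S_n$ and $|r_n|\le(\delta+\epsilon)S_n^{1/2}$.
\end{itemize}
Since $\epsilon>0$ the errors may be absorbed, and $Z\ge\frac12h^{nN}e^{-AN(\epsilon+\delta+\delta^2)}$. As $\omega$ is not excluded, the probability of our suppositions is not exponentially small. Markov's inequality and (\ref{eq:upper}) complete the proof.
\end{proof}

To apply Theorem \ref{thm:matrix} we need to solve the first equation of (\ref{eq:hyp}) for $(B,K')$ in place of $(B_0,K)$.

\begin{lemma}\label{lem:perturb}
There is a matrix $R'$ such that $R'(B-\tau K'\circ R')=I$ and
\begin{gather}
R'(S+K'\circ D)R'^T\preceq(1+A\epsilon)D,\label{eq:stable}\\
\log|\det R'|-\tfrac\tau2\Tr(R'(K'\circ R'))=n\log h+O(\epsilon).\label{eq:logdet}
\end{gather}
\end{lemma}

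\begin{proof}
Let $K''=K'-K$. By Schur's theorem $K''\succeq0$. We have $K''_{kk}\le AD_{kk}$ and $K''_{nn}=0$, so $\Tr(S^{-1}(K''\circ D))\le A\epsilon$. Since $D\succeq RSR^T$, it follows that
\begin{equation}\label{eq:small}
\Tr\big(D^{-1}R(K''\circ D)R^T\big)\le A\epsilon,\qquad R(K''\circ D)R^T\preceq A\epsilon D.
\end{equation}
By (\ref{eq:dyson}), the error made by $R$ in the desired equation is
\[\cE=R(B-\tau K'\circ R)-I=-Re_nb^T-\tau R(K''\circ R).\]
The first term has rank one, and
\[\|Re_nb^T\|_D^2=(R^TD^{-1}R)_{nn}\,b^TDb\le b^TDb/S_n\le\epsilon^2.\]
For the second term we use (\ref{eq:CS}) for the pair $(R,K'')$, with $G=D$ and $M'=I$. Together with (\ref{eq:small}), it gives $|\Tr(MR(K''\circ R))|\le A\epsilon\|M\|_D$ for all $M$, and also $|\Tr(R(K''\circ R))|\le A\epsilon$. Hence $\|\cE\|_D$ and $\Tr\cE$ are both $O(\epsilon)$.

Let $\cT'$ be the map $\cT$ for the pair $(R,K')$. By (\ref{eq:dyson}) and (\ref{eq:small}),
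\begin{equation}\label{eq:almost}
R(S+K'\circ D)R^T\preceq(1+A\epsilon)D,
\end{equation}
so by (\ref{eq:CS}) the map $\cT'$ has norm at most $1+A\epsilon$ for $\|\cdot\|_D$. The matrix $R'=(I+M)R$ solves the desired equation if and only if
\begin{equation}\label{eq:fixed}
M=(I+M)\big(\tau\cT'(M)-\cE\big).
\end{equation}
Since $|\tau|<1$, the right side is a contraction of a ball $\{\|M\|_D\le A\epsilon\}$. Thus there is a solution in this ball. It satisfies $(I+M)D(I+M)^T\preceq(1+A\epsilon)D$, which with (\ref{eq:almost}) gives (\ref{eq:stable}).

Finally, the left side of (\ref{eq:logdet}) equals
\[\log|\det R|+\Tr M-\tau\Tr\cT'(M)-\tfrac\tau2\Tr(R(K'\circ R))+O(\epsilon^2).\]
Taking the trace in (\ref{eq:fixed}) gives $\Tr M-\tau\Tr\cT'(M)=-\Tr\cE+O(\epsilon^2)$. By Lemma \ref{lem:dyson}, $\log|\det R|=n\log h$ and $\Tr(R(K'\circ R))=\Tr(R(K''\circ R))=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inertia}]
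We have $K'\circ C'=q\Phi[C']\preceq q\Xi'$. By Lemma \ref{lem:perturb}, Theorem \ref{thm:matrix} applies to $(B,C',\Xi',K',R',D)$ with $\rho=1+A\epsilon$. For small $\epsilon$, the quantity $1-\rho|\tau|/\tau_c$ is bounded below. Combining the theorem with Lemma \ref{lem:volume} and (\ref{eq:logdet}), we get
\begin{equation}\label{eq:deficit}
\sum_{i,j}(u_i^Tv_j)^2(1-\beta_j/\alpha_i)_+^2\le A(\epsilon+\delta+\delta^2).
\end{equation}

Let $k_1=n_+(C-(1+\kappa)aD)$ and $k_2=n_+(\Phi[C]-aP)$. Exactly $k_1$ of the $\alpha_i$ exceed $1+(1+\kappa)a$. By (\ref{eq:convex}),
\[\Xi'\preceq\Phi[C]+S+K'\circ D\preceq(\Phi[C]-aP)+(1+a)(S+K'\circ D).\]
So by (\ref{eq:stable}), all but $k_2$ of the $\beta_j$ are at most $(1+A\epsilon)(1+a)$. The pairs $(i,j)$ with $\alpha_i$ and $\beta_j$ of these two kinds carry total weight at least $k_1-k_2$. Since $a\ge1$, they satisfy
\[\frac{\beta_j}{\alpha_i}\le\frac{1+A\epsilon}{1+\kappa/2}\le1-\frac\kappa4\]
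when $c_1$ is small. Thus (\ref{eq:deficit}) gives $(k_1-k_2)\kappa^2/16\le A(\epsilon+\delta+\delta^2)$.
\end{proof}

\section{Proofs of Propositions \ref{prop:measure} and \ref{prop:periodic}}\label{sec:dyn}

We begin with Proposition \ref{prop:measure}. The plan is to show, using Corollary \ref{cor:closed}, that a contracting path keeps entering new directions of $\mathcal H$, and then to show, using Proposition \ref{prop:inertia}, that its components in these directions vanish.

\begin{proof}[Proof of Proposition \ref{prop:measure}]
Suppose that $\int\log\|U(\ell,0)\|\,d\mu<0$.

\emph{Step 1: Regular times.} By Birkhoff's theorem for $\vartheta_\ell$, there are $\gamma>0$ and a set of positive measure on which the forward and backward averages of $\log\|U((j+1)\ell,j\ell)\|$ converge to a limit at most $-3\gamma\ell$. Let $w$ be the continuous function with $w(0)=0$ which is linear on each $[j\ell,(j+1)\ell]$, with increment $\log\|U((j+1)\ell,j\ell)\|+\gamma\ell$ there. By submultiplicativity,
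\begin{equation}\label{eq:w}
\|U(t,s)\|\le Ae^{w(t)-w(s)-\gamma(t-s)}\qquad\text{for }s\le t.
\end{equation}
Call $s\in\ell\Z$ \emph{regular} if
\begin{equation}\label{eq:regular}
w(t')-w(t)\le A_*-\gamma(t'-t)\qquad\text{whenever }t\le s\le t'.
\end{equation}
For $A_*$ large, the time $0$ is regular with positive probability. By Poincar\'e recurrence, there is $\omega\in\Omega_*$ whose regular times are unbounded both above and below. We fix this $\omega$. From now on constants may also depend on $\ell,\gamma$ and $A_*$.

\emph{Step 2: Choice of the noise.} Let $s<s'$ be regular, and let $v>0$ be a continuous function on $[s,s']$ with $ve^{-w}$ non-decreasing. We take
\[t_0=s,\qquad t_n=s',\qquad b=e_n,\qquad S_k=v(t_k)^2/h\quad(k<n),\qquad S_n=v(s)^2,\]
where $\ell/h$ is an integer. The step $h$ is always chosen last, and as small as we please. The Euler products converge in norm as $h\to0$, so (\ref{eq:w}) gives $\|U_{k,l}\|\le Ae^{-\gamma(t_k-t_l)}v(t_k)/v(t_l)$. Summing in the definition of $D$, we obtain
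\begin{gather}
|D_{kl}|\le A_2\,v(t_k)v(t_l)e^{-\gamma|t_k-t_l|},\label{eq:Dbound}\\
\epsilon\le A_2\Big(\sup v^2+\int_s^{s'}v^2\,dt+\frac{v(s')}{v(s)}\Big),\label{eq:epsbound}
\end{gather}
with $A_2$ independent of $s,s'$ and $v$. By (\ref{eq:Dbound}), the entries of $S^{-1/2}(K\circ D)S^{-1/2}$ are at most $Ahe^{-\gamma|t_k-t_l|}$ in absolute value, so $K\circ D\preceq AS$. Hence there is $\kappa\in(0,1/4)$, independent of $s,s'$ and $v$, such that
\begin{equation}\label{eq:gap}
K\circ D\preceq(1-4\kappa)P.
\end{equation}

\emph{Step 3: The path does not return.} Let $\epsilon_0=\min(c_0/2,c_1\kappa)$, and take $v(t)=\sigma e^{w(t)-w(s)}$. By (\ref{eq:regular}), $v(t)\le\sigma e^{A_*-\gamma(t-s)}$. We fix $\sigma$ so small that the first two terms in (\ref{eq:epsbound}) contribute at most $\epsilon_0/2$, whatever $s$ and $s'$ are. If $s'-s$ is large then $\epsilon\le\epsilon_0$, and Corollary \ref{cor:closed} gives $|X_s-X_{s'}|\ge\eta:=c_0\sigma/2$.

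We may therefore choose regular times $s_1<s_2<\dots$ such that the points $X_{s_j}$ are $\eta$-separated. Since $X$ is Lipschitz, along a subsequence $X_{s_j+t}$ converges weakly to some $m(t)$ for every $t$. For paths in $\mathcal H$ write
\[\|y\|_\gamma^2=|y(0)|^2+\int_\R e^{-2\gamma|t|}|y(t)|^2dt,\]
and let $\Pi_r$ be the projection onto the first $r$ vectors of an orthonormal basis. The paths $Y_j(t)=X_{s_j+t}-m(t)$ satisfy $\|\Pi_rY_j\|_\gamma\to0$ as $j\to\infty$ for each $r$, and $\|(1-\Pi_r)Y_j\|_\gamma\to0$ as $r\to\infty$ for each $j$. Passing to a further subsequence, and taking $y_j=(\Pi_{r_{j+1}}-\Pi_{r_j})Y_j$ for suitable $r_1<r_2<\dots$, we may write
\begin{equation}\label{eq:hump}
X_{s_j+t}=m(t)+y_j(t)+z_j(t).
\end{equation}
Here the $y_j$ take values in mutually orthogonal subspaces, $|y_j(t)|\le2$, and $\|z_j\|_\gamma\to0$. By separation, $\liminf_j|y_j(0)|\ge\eta/2$.

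\emph{Step 4: A path through $J$ windows.} Fix $J$ and let $d(t)=\min_{1\le j\le J}|t-s_j|$. Define
\[u(t)=e^{w(t)-w(s_1)}\quad(t\le s_1),\qquad u(t)=\max_{s_1\le s\le t}e^{\gamma d(s)+w(t)-w(s)}\quad(t\ge s_1).\]
Then $ue^{-w}$ is non-decreasing, and by (\ref{eq:regular})
\begin{equation}\label{eq:u}
u(t)\ge e^{\gamma d(t)-A_*},\qquad u(s_j)\le e^{A_*}\quad(1\le j\le J).
\end{equation}
For a regular time $s_0<s_1$, apply Step 2 on $[s_0,s_J]$ with $v=\sigma_Ju$, where $\sigma_J=\sigma/u(s_0)$. On $[s_0,s_1]$ this is the function of Step 3. On $[s_1,s_J]$ it tends to zero uniformly as $s_0\to-\infty$. So we may choose $s_0$ such that $\epsilon\le\epsilon_0$ and $\sigma_J\le1/J$. In any case $\delta\le2/\sigma$.

Let $\hat S,\hat D,\hat P$ be $S,D,P$ divided by $\sigma_J^2$. All asymptotic notation below refers to $J\to\infty$. For fixed $a>0$, Proposition \ref{prop:inertia} with $a/\sigma_J^2$ in place of $a$ gives
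\begin{equation}\label{eq:transfer}
n_+\big(C-(1+\kappa)a\hat D\big)\le n_+\big(\Phi[C]-a\hat P\big)+O(1).
\end{equation}

Call a matrix $E\succeq0$ \emph{negligible} if $\Tr(\hat S^{-1}E)=o(J)$. In that case $K\circ E$ is also negligible. Moreover $n_+(E-a\hat P)=o(J)$ for each $a>0$, because $\hat P\succeq\hat S$.

Choose $r=r(J)\to\infty$ with $r^q=o(J)$. Write $C=Q+Y$, where $Q$ and $Y$ are the Gram matrices of the vectors $\Pi_rX_{t_k}$ and $(1-\Pi_r)X_{t_k}$. By (\ref{eq:convex}),
\begin{equation}\label{eq:split}
\Phi[C]\preceq\Phi[Q]+K\circ Y,\qquad\rank\Phi[Q]\le r^q=o(J).
\end{equation}
Let a superscript $\flat$ mean that the last row and column are replaced by zero, so that $K\circ Y=K\circ Y^\flat$. We claim that
\begin{equation}\label{eq:UI}
Y^\flat\preceq A\hat S+E\qquad\text{with $E$ negligible.}
\end{equation}
To see this, assign each $t_k$ to a nearest $s_j$ with $1\le j\le J$, and decompose $X_{t_k}$ by (\ref{eq:hump}). Then $Y\preceq2G_1+2G_2$, where $G_1$ is the Gram matrix of the vectors $y_j(t_k-s_j)$ and $G_2$ is that of the vectors $(1-\Pi_r)(m+z_j)(t_k-s_j)$. By (\ref{eq:u}), $\hat S_k^{-1}\le Ahe^{-2\gamma d(t_k)}$ for $k<n$. Hence $\hat S^{-1/2}G_1^\flat\hat S^{-1/2}$ is block diagonal, with blocks of bounded trace. For $h$ small we also have
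\[\Tr(\hat S^{-1}G_2^\flat)\le1+A\sum_{j\le J}\big(\|(1-\Pi_r)m\|_\gamma^2+\|z_j\|_\gamma^2\big)=o(J).\]
This proves (\ref{eq:UI}).

\emph{Step 5: Iteration.} We show that for every $a>0$,
\begin{equation}\label{eq:claim}
n_+(C-a\hat D)=o(J).
\end{equation}
Since $K\circ\hat S\preceq pq\hat P$, (\ref{eq:split}) and (\ref{eq:UI}) give $n_+(\Phi[C]-a\hat P)=o(J)$ for large $a$. So (\ref{eq:claim}) holds for large $a$ by (\ref{eq:transfer}).

Now suppose that it holds for some $a$. Since $Y\preceq C$, the spectral decomposition of $\hat D^{-1/2}Y\hat D^{-1/2}$ gives $Y=Y'+Y''$ with $Y',Y''\succeq0$, $\rank Y'=o(J)$ and $Y''\preceq a\hat D$. Conjugate (\ref{eq:UI}) by $\hat S^{-1/2}$, and take the trace over the range of $\hat S^{-1/2}Y'^\flat\hat S^{-1/2}$. This gives
\[\Tr(\hat S^{-1}Y'^\flat)\le A\rank Y'+\Tr(\hat S^{-1}E)=o(J),\]
so $K\circ Y'$ is negligible. By (\ref{eq:gap}), $K\circ Y''\preceq(1-4\kappa)a\hat P$. Together with (\ref{eq:split}), these show that
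\[n_+\big(\Phi[C]-(1-3\kappa)a\hat P\big)=o(J).\]
By (\ref{eq:transfer}), the claim (\ref{eq:claim}) then holds with $(1-2\kappa)a$ in place of $a$. Finitely many repetitions prove it for any given $a>0$.

\emph{Step 6: The contradiction.} Let $C_J$ and $\hat D_J$ be the principal submatrices corresponding to the times $s_1,\dots,s_J$. Let $G_y$, $G_m$ and $G_z$ be the Gram matrices of the three terms of (\ref{eq:hump}) at $t=0$, for $1\le j\le J$. Then $G_y\preceq3(C_J+G_m+G_z)$, and $G_m$ has rank at most one. By (\ref{eq:claim}), the matrix
\[G_y-3a\hat D_J-3G_z\]
has $o(J)$ positive eigenvalues. These are at most $4$, since $G_y$ is diagonal with entries at most $4$. Its trace is therefore at most $o(J)$. On the other hand, by (\ref{eq:Dbound}) and (\ref{eq:u}) this trace is at least $(\eta^2/4-3aA_2e^{2A_*})J-o(J)$. For small $a$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
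Write each $U(t,s)$ as $\exp(-\int_s^t\lambda)$ times its Dyson series in $g$. Since $p$ is even and $\tau\ge0$, every pairing in the Wick rule has nonnegative weight. Consider $\tr(U_1U_2U_2^*U_1^*)$, with $U_1=U(t,r)$ and $U_2=U(r,s)$. Keeping only the pairings in which the letters of $U_2U_2^*$ are paired among themselves gives (\ref{eq:super}).

Now let $\omega\in\Omega_*$ be $T$-periodic and let $V=U(T,0)$, so that $U(mT,0)=V^m$. We first claim that every finite convex combination of powers satisfies
\begin{equation}\label{eq:convexcomb}
\Big\|\sum_{j\ge1}\beta_jV^j\Big\|_2\ge c_0.
\end{equation}
To see this, apply Corollary \ref{cor:closed} with $t_0=0$ and $T/h$ an integer, letting $b$ put mass $\beta_j$ at the time $jT$. Then $\delta=0$. Take $S_n=\sigma^2$ and $S_k=\sigma^3/h$ for $k<n$. As $h\to0$ and then $\sigma\to0$, we have $D_{kk}=O(\sigma^2)$, and $\epsilon$ converges to the left side of (\ref{eq:convexcomb}).

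Suppose for contradiction that $\|V^m\|_2\le1$ for all $m$, and let $r_j=\tr V^j\ge0$. In $\tr(V^mV^{*m})$, single out one factor $V$ and one factor $V^*$. Keep only the terms in which these two factors contribute one letter each, paired together, while each of the four remaining powers is paired internally. Different choices of the two factors give different terms. Since $\iint_{[0,T]^2}K>0$, we get
\[1\ge\|V^m\|_2^2\ge c\Big(\sum_{j=0}^{m-1}r_jr_{m-1-j}\Big)^2.\]
Taking square roots and summing over $m\le2k+1$ gives $(\sum_{j\le k}r_j)^2\le A(2k+1)$. So the Ces\`aro means of $r_j$ tend to zero.

Let $E$ be a weak limit point, in $L^2(\tr)$, of the Ces\`aro means of $V^j$. Then $\tr E=0$ and $VE=E$. If $\pi$ is the projection onto the kernel of $V-1$, we have $\pi E=E$ and $E\pi=\pi$. Thus $\tr\pi=\tr E=0$, so $\pi=0$ and $E=0$. By Mazur's lemma there are convex combinations of the $V^j$ with arbitrarily small $L^2$ norm, which contradicts (\ref{eq:convexcomb}).
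\end{proof}

\section{Random Matrices and Elliptic Families}\label{sec:rmt}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Write $f(x)=\mathcal J[x,\dots,x]$, with $\mathcal J$ a symmetric $q$-linear Gaussian map. By (\ref{eq:model}) and polarization, $\ip y{\mathcal J[x_1,\dots,x_q]}$ has variance $O(1/N)$ when all of its arguments lie in $S_N$. A union bound over a $(2p)^{-1}$-net in each argument bounds the norm of $\mathcal J$ by a constant, with probability at least $1-e^{-N}$. This gives the claim about $\cG_N$.

Fix deterministic points $x_1,\dots,x_n\in S_N$. Let $G_k$ be the compression of $df(x_k)$ to the orthogonal complement of an $n$-dimensional subspace containing them. On $\cG_N$, replacing each $df(x_k)$ by $G_k$ changes $N^{-1}\Tr Q$ by $O(1/N)$. Differentiating (\ref{eq:model}) gives
\[\E[(G_k)_{ia}(G_l)_{jb}]=N^{-1}\Phi'(\ip{x_k}{x_l})(\delta_{ij}\delta_{ab}+\tau\delta_{ib}\delta_{ja}).\]
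Thus the $G_k$ are linear combinations, with bounded coefficients, of $n$ independent Gaussian elliptic matrices. By the genus expansion (see \cite[Chapter 5]{AGZ}), the difference between $N^{-1}\Tr Q(G_1,\dots,G_n)$ and the value given by the Wick rule tends to zero in probability, uniformly in the points.

On the convex set where $\max_k\|G_k\|\le A$, this normalized trace is an $O(1/N)$-Lipschitz function of the underlying standard Gaussian variables. Extend it to the whole space with the same Lipschitz constant. Gaussian concentration then shows that, on $\cG_N$, a deviation larger than $\eta/2$ has probability at most $e^{-cN^2}$. On $\cG_N$, both the normalized trace and its limiting value are Lipschitz in $(x_1,\dots,x_n)$, uniformly in $N$. A union bound over a net of $S_N^n$ with $e^{O(N)}$ points proves the first estimate.

For the second, the derivative of $F$ in $\R^N$ is $df(x)-\lambda(x)I$ plus a bounded matrix of rank one. By Duhamel's formula, dropping this term changes the propagator by $O(1)$ in trace norm. The same is true of the restriction to the tangent space. The propagator of $df-\lambda I$ is approximated in operator norm, uniformly on $\cG_N$, by an Euler product with a fixed number of factors, and so is $U(\ell,0)$. These products are polynomials with bounded coefficients, so the second estimate follows from the first.
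\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spectrum}]
This is standard, and we include the short argument. The element $g=g_0/\sqrt{pq}$ may be realized on the full Fock space as $l+l'^*$, where $l$ and $l'$ are the creation operators of two unit vectors with inner product $\tau$. These are isometries with $l'^*l=\tau$. The operators $W_k=\sum_{j=0}^kl^j(l'^*)^{k-j}$ satisfy $\|W_k\|\le k+1$ and $gW_k=W_{k+1}+\tau W_{k-1}$, where $W_{-1}=0$. In particular, they are polynomials in $g$. For $|w|>1$, the series $\sum_kw^{-k-1}W_k$ is therefore the inverse of $w+\tau/w-g$. Every $z$ with $\operatorname{Re}z>1+\tau$ has the form $w+\tau/w$ with $|w|>1$.
\end{proof}

\appendix

\section{Properties of the Function \texorpdfstring{$\varrho$}{rho}}\label{app:rho}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
We may rewrite (\ref{eq:rho}) as
\[\varrho(y)=\frac{1-y+y\log y}{y-1-\log y}.\]
This shows that $\varrho>0$, and setting $y=1/q$ gives $\varrho(1/q)=\tau_c$. By partial fractions,
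\[G(y):=\frac{y-1-\log y}{(1-y)^2}=\int_0^\infty\frac1{y+t}\,\frac{dt}{(1+t)^2},\]
where $dt/(1+t)^2$ is a probability measure. For $\operatorname{Im}z>0$, the Cauchy--Schwarz inequality gives
\[\operatorname{Im}\frac1{G(z)}=\frac{\operatorname{Im}z}{|G(z)|^2}\int_0^\infty\frac1{|z+t|^2}\,\frac{dt}{(1+t)^2}\ge\operatorname{Im}z.\]
Hence $\varrho(z)=1/G(z)-z$ is analytic off $(-\infty,0]$ and has nonnegative imaginary part on the upper half-plane. By L\"owner's theorem \cite[Chapter V]{Bha}, it is operator monotone on $(0,\infty)$.

Let $\Psi(x)=\log\varrho(e^x)$ and $E(x)=e^x-1-x$. Then $\Psi(x)=x+\log E(-x)-\log E(x)$. Since $E'(x)=E(x)+x$,
\[\Psi'(x)=\frac x{E(-x)}-\frac x{E(x)}-1=\frac{2x(\sinh x-x)}{2-2\cosh x+2x\sinh x-x^2}-1.\]
Expanding in power series, we find
\[\Psi'(x)=\frac{\sum_{k\ge2}x^{2k}/(2k)!}{\sum_{k\ge2}(2k-1)x^{2k}/(2k)!}.\]
Thus $1/\Psi'(x)$ is the mean of $2k-1$ under weights proportional to $x^{2k}/(2k)!$, for $k\ge2$. It follows that $\Psi'$ is even, is decreasing in $|x|$, and takes values in $(0,1/3]$. As $\Psi(0)=0$, we get $y<\varrho(y)<1$ for $y<1$. Finally, let $x_0=-\log q<0$. For $s\ge0$ we have $|x_0+s|\le|x_0-s|$, so
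\[\frac d{ds}\big(\Psi(x_0+s)+\Psi(x_0-s)\big)=\Psi'(x_0+s)-\Psi'(x_0-s)\ge0.\]
Hence $\Psi(x_0+s)+\Psi(x_0-s)\ge2\Psi(x_0)$, which is (\ref{eq:product}).
\end{proof}

\end{document}
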